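\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{notn}[lma]{Notation}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ovt}{\mathbin{\bar\otimes}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sn}[1]{\|#1\|_{\Sigma}}

\title{The McDuff property for co-amenable inclusions}
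\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the McDuff property passes from $N$ to $M$ whenever $N\subseteq M$ is a
co-amenable inclusion, with expectation, of von Neumann algebras with separable predual.
The algebras may have any type and need not be factors, and the inclusion need not be regular
or have finite index. This settles the McDuff version of a problem raised by Popa in 1986,
whose version for property Gamma was solved by Bannon, Marrakchi and Ozawa. More generally, we
show that the McDuff property of $M$ is detected by the commutant of $N$ in the ultrapower of
$M$. As an application, a group von Neumann algebra is McDuff as soon as the algebra of one
co-amenable subgroup is.

The method comes from the work of OpenAI and of Gardella on equivariant
$\mathcal Z$-stability, where an average over amenability weights is replaced by a Gaussian
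quadratic form built from a square root. We use forms whose coefficients lie in a
noncommutative $L^2$-space. The main new ingredient is a bound on the trace of the coefficient
matrix, which forces the associated sesquilinear form to have almost orthogonal left and right
supports.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Central sequences are among the oldest tools for telling von Neumann algebras apart. Murray
and von Neumann used their existence, known as property Gamma, to distinguish the hyperfinite
$\mathrm{II}_1$ factor $\cR$ from a free group factor. McDuff \cite{McDuff} showed that a
$\mathrm{II}_1$ factor $M$ with separable predual has \emph{noncommuting} central sequences
exactly when $M\cong M\ovt\cR$. A von Neumann algebra of any type admitting such an isomorphism
is now called \emph{McDuff}. This property is a basic step in the classification of injective
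factors \cite{Connes} and of amenable group actions \cite{ConnesOuter,Ocneanu}.

One expects amenable extensions to preserve central sequences. The general notion of an
amenable extension is due to Popa \cite{Popa}; see also \cite{AD,MP}. An inclusion
$N\subseteq M$ is \emph{co-amenable} if there is a conditional expectation, not necessarily
normal, from $N'$ onto $M'$. Examples are inclusions of finite index, crossed products by
amenable groups, and the inclusions $L(H)\subseteq L(G)$ for which $G/H$ carries a
$G$-invariant mean. In \cite[Problem 3.3.2]{Popa}, Popa asked whether property Gamma passes
from a co-amenable subfactor to the ambient $\mathrm{II}_1$ factor.

This question and its counterpart for the McDuff property were studied side by side.
Pimsner--Popa answered both for subfactors of finite index \cite[Proposition 1.11]{PP}.
B\'edos answered both for crossed products by free actions of amenable groups \cite{Bedos}; see
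also the work of Ocneanu \cite{Ocneanu} and Bisch \cite{Bisch1}. More recently,
Szab\'o--Wouters proved that amenable actions of discrete groups on arbitrary McDuff algebras
absorb the trivial action on $\cR$ \cite{SW}, so that their crossed products are McDuff. For
property Gamma, the general problem was solved by Bannon--Marrakchi--Ozawa \cite{BMO}, for
factors of any type. As far as we know, the general problem for the McDuff property has
remained open, already for $\mathrm{II}_1$ factors.

Here we solve it for all von Neumann algebras with separable predual. An inclusion
$N\subseteq M$ is \emph{with expectation} if there is a faithful normal conditional expectation
$M\to N$. This is automatic when $M$ has a faithful normal tracial state.

\begin{thmintro}\label{thmA}
Let $M$ be a von Neumann algebra with separable predual, and let $N\subseteq M$ be a
co-amenable von Neumann subalgebra with expectation. If $N\cong N\ovt\cR$, then
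\[
 M\cong M\ovt\cR.
\]
\end{thmintro}

The expectation is needed, since $\cR\subseteq\mathcal B(L^2(\cR))$ is co-amenable. The
implication cannot be reversed, as $L(\mathbb F_2)\subseteq L(\mathbb F_2)\ovt\cR$ shows.

The earlier methods do not reach Theorem~\ref{thmA}. For crossed products, one finds central
sequences of $M$ inside $N$. Bisch showed that such sequences can all be trivial, even for
hyperfinite subfactors of finite index \cite{Bisch2}. The argument of \cite{BMO} assumes that
$M$ is full and uses its spectral gap to reduce to finite index. It therefore leaves open the
possibility that $M$ has nontrivial central sequences, all of which commute.

Our proof does not require the given central sequences to lie in $N$, only that they commute
with $N$. This leads to a characterization. Let $M^\omega$ be the Ocneanu ultrapower along a
free ultrafilter $\omega$ on $\N$, and let $(M^\omega)_{\varphi^\omega}$ be the centralizer of
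the ultrapower of a faithful normal state $\varphi$.

\begin{thmintro}\label{thmB}
Let $M$ be a von Neumann algebra with separable predual, and let $N\subseteq M$ be a
co-amenable von Neumann subalgebra with a faithful normal conditional expectation $E$. Let
$\varphi_0$ be a faithful normal state on $M$ with $\varphi_0=\varphi_0\circ E$. Then $M$ is
McDuff if and only if
\[
 N'\cap(M^\omega)_{\varphi_0^\omega}
\]
is of type $\mathrm{II}_1$.
\end{thmintro}

When $\varphi_0$ is a trace, the displayed algebra is $N'\cap M^\omega$. The extreme case
$N=\C$ then contains Connes' theorem that injective $\mathrm{II}_1$ factors are McDuff
\cite{Connes}. Theorem~\ref{thmB} is the McDuff analogue of \cite[Theorem A]{BMO}, which
produces a minimal projection in $N'\cap M^\omega$ when $M$ is a full factor.

We give two applications. A subgroup $H$ of a discrete group $G$ is \emph{co-amenable} if there
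is a $G$-invariant mean on $G/H$. No normality is assumed.

\begin{corintro}\label{corC}
Let a countable group $G$ act on a von Neumann algebra $A$ with separable predual, and let $H$
be a co-amenable subgroup. If $A\rtimes H$ is McDuff, then so is $A\rtimes G$. In particular,
if $L(H)$ is McDuff, then so is $L(G)$.
\end{corintro}

The second application concerns the weakly compact actions of Ozawa--Popa \cite{OP}, which
include all compact actions and hence all profinite ones.

\begin{corintro}\label{corD}
Let $G$ be a countable group such that $L(G)$ is McDuff. Then $L^\infty(X)\rtimes G$ is McDuff
for every weakly compact measure preserving action of $G$ on a standard probability space $X$.
\end{corintro}

The central idea is taken from Gardella's work on equivariant $\mathcal Z$-stability
\cite{Gardella}, which develops a construction of OpenAI \cite{OAI}. There, amenability weights
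determine a positive operator of trace one, and one uses the Gaussian quadratic form of its
square root. We use this idea, but none of the theorems of those two preprints. Our trace
estimate is close in spirit to Popa's local quantization \cite{PopaShort} and to the Gaussian
random codes of Hayden--Shor--Winter \cite{HSW}. The last part of the proof rounds operators to
partial isometries by the method of Connes and Connes--St\o rmer \cite{Connes,CS}. It then
patches them together as in Marrakchi's local characterization of McDuff $\mathrm{II}_1$
factors \cite{MarrakchiStable}; see also \cite{MarrakchiGap}. We prove these two steps in the
generality needed here.

\subsection{Gaussian forms and central sequences}

This subsection is only motivation. Suppose that $M$ has a trace $\tau$, and let $e_N$ be the
Jones projection. Co-amenability provides elements $a_1,\ldots,a_m\in M$ with
$\sum_i\|a_i\|_2^2=1$ such that $\sum_ia_ie_Na_i^*$ almost commutes with $M$ in trace norm. The
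map
\[
 \Phi(x)=\sum_{i=1}^m a_ixa_i^*
\]
then takes elements commuting with $N$ to elements almost commuting with $M$. For a crossed
product, $\Phi$ is an average over a F\o lner set. Such an average may send every given central
sequence close to a scalar, so by itself it proves nothing.

The same loss occurs in \cite{OAI,Gardella}, and the square root repairs it. Let
$(f_{kl})_{k,l=1}^n$ be matrix units commuting with $N$ whose diagonal sums to one. The matrix
$(\Phi(f_{kl}))_{k,l}$ is positive and has trace one for $\tau\otimes\Tr$. Its square root $Z$
is therefore a unit vector in $L^2$, and it almost commutes with $M$ by the Powers--St\o rmer
inequality. For independent standard complex Gaussian vectors $g,h\in\C^n$, consider
\[
 Z(g,h)=\sum_{k,l=1}^n\overline{g_k}\,Z_{kl}\,h_l.
\]
Its mean square norm is one, and its commutators with $M$ have the same mean square norm as
those of $Z$. Thus nothing has been lost.

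It remains to see noncommutativity. The left and right supports of $Z(g,h)$ are controlled by
the positive vectors $Z(g,g)$ and $Z(h,h)$. These are independent and have mean $\sum_kZ_{kk}$.
We show that this mean has norm at most $n^{-1/2}\sum_i\|a_i\|$. Since $n$ is chosen after the
$a_i$, the two positive vectors can be made almost orthogonal. Then $Z(g,h)$ behaves like a
multiple of an off-diagonal matrix unit in a small corner of $M$.

In \cite{OAI,Gardella}, the Gaussian variables are built inside the algebra, by a central limit
theorem for commuting invariant subalgebras. A general inclusion offers no such subalgebras.
Our Gaussian variables are scalars, and it is the coefficients that live in the algebra.

\subsection*{AI statement}
This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the known results on which the proofs rest. We treat
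standard forms first, then ultrapowers, and finally co-amenability. All inclusions are unital,
inner products are linear in the first variable, and $\Mat_n$ is the algebra of complex
$n\times n$ matrices, with matrix units $e_{kl}$.

\subsection{Standard forms}

The following facts can be found in \cite{Haagerup} and \cite[Chapters VIII and IX]{Takesaki}.
The standard form $L^2(A)$ of a von Neumann algebra $A$ is an $A$-bimodule, and the left and
right actions are each other's commutants. We write $\xi^*=J\xi$ and $[x,\xi]=x\xi-\xi x$. The
cone of positive vectors is selfdual, and every selfadjoint vector is a difference of two
positive vectors with orthogonal supports. Each $\psi\in A_*^+$ is implemented by a unique
positive vector $\psi^{1/2}$, and the Powers--St\o rmer inequality reads
\begin{equation}\label{eq:PS}
 \|\psi^{1/2}-\rho^{1/2}\|^2\le\|\psi-\rho\|.
\end{equation}

Let $\varphi$ be a faithful normal state and set $\Omega=\varphi^{1/2}$. The subspace $A\Omega$
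is a core for $\Delta_\varphi^{1/2}$, and $\Delta_\varphi^{1/2}x\Omega=\Omega x$. Elements of
the centralizer $A_\varphi$ commute with $\Omega$. We also have
$\Delta_\varphi^{it}\psi^{1/2}=(\psi\circ\sigma^\varphi_{-t})^{1/2}$ for all $\psi\in A_*^+$.

We call a selfadjoint vector $\eta$ \emph{$\varphi$-bounded} if there is $C>0$ with
$\|x\eta\|\le C\|x\Omega\|$ for all $x\in A$. In this case there is a unique $a\in A$ with
$\eta=\Omega a^*=a\Omega$, and $\|a\|\le C$. Using analytic elements, one sees that the
$\varphi$-bounded vectors span a dense subspace of $L^2(A)$.

\begin{notn}
We identify $L^2(A\otimes\Mat_n)$ with the space $\Mat_n(L^2(A))$ of matrices $Z=(Z_{kl})$,
with $\|Z\|^2=\sum_{k,l}\|Z_{kl}\|^2$. The bimodule structure is matrix multiplication. If $Z$
is positive and $X$ is an $n\times m$ matrix over $A$, then $X^*ZX$ is positive. We identify
$x\in A$ with $x\otimes1$, let operators on $L^2(A)$ act entrywise, and set
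\[
 \Tr(Z)=\sum_{k=1}^nZ_{kk}\in L^2(A).
\]
\end{notn}

\subsection{Ultrapowers and McDuff absorption}

Let $M$ have separable predual. We refer to \cite{Ocneanu,AH} for the Ocneanu ultrapower
$M^\omega$. Weak-* limits along $\omega$ define a faithful normal conditional expectation
$E_\omega\colon M^\omega\to M$, and we set $\varphi^\omega=\varphi\circ E_\omega$.

Using $E_\omega$, we regard $L^2(M)$ as an $M$-subbimodule of $L^2(M^\omega)$, so that
$\varphi^{1/2}=(\varphi^\omega)^{1/2}$. For faithful normal states $\varphi$ and $\varphi_0$ on
$M$, the unitary $\Delta_{\varphi^\omega}^{it}$ restricts to $\Delta_\varphi^{it}$, and the
Connes cocycles satisfy $[D\varphi^\omega:D\varphi_0^\omega]_t=[D\varphi:D\varphi_0]_t$. By
\cite[Section 3]{AH}, the standard form of $M^\omega$ is a corner of the ultrapower of the
standard form of $M$. Hence, if $x,y\in M^\omega$ are represented by $(x_k)_k$ and $(y_k)_k$,
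then
\begin{equation}\label{eq:lift}
 \ip{x\xi y}{\eta}=\lim_{k\to\omega}\ip{x_k\xi y_k}{\eta}
 \qquad\text{for all }\xi,\eta\in L^2(M).
\end{equation}

The \emph{asymptotic centralizer} $M_\omega\subseteq M^\omega$ consists of the classes of
bounded sequences with $\lim_{k\to\omega}\|x_k\psi-\psi x_k\|=0$ for all $\psi\in M_*$. It is
contained in $M'\cap(M^\omega)_{\varphi^\omega}$ for every faithful normal state $\varphi$.

The next criterion is due to McDuff \cite{McDuff} and Connes \cite{ConnesOuter} for factors.
For general algebras, it is the case of the trivial group in \cite[Theorem 5.4]{SW}, together
with the usual reindexing which turns one copy of $\Mat_2$ in $M_\omega$ into a sequence of
commuting copies.

\begin{thm}\label{thm:mcduff}
For a von Neumann algebra $M$ with separable predual, the following are equivalent.
\begin{enumerate}[(a)]
\item $M$ is McDuff.
\item $M_\omega$ contains a unital copy of $\Mat_2$.
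\item $M_\omega$ contains a unital copy of $\Mat_n$ for every $n\in\N$.
\end{enumerate}
\end{thm}

\subsection{Co-amenability and couplings}

The \emph{basic construction} $\langle M,N\rangle$ is the commutant of the right action of $N$
on $L^2(M)$. It contains $M$, acting on the left. We use co-amenability only through the
following weak containment of bimodules, proved in \cite{AD} in the semifinite case.

\begin{thm}[{\cite[Section 2.6 and Appendix]{BMO}}]\label{thm:weak}
Let $N\subseteq M$ be co-amenable. For every $\xi\in L^2(M)$, every finite $F\subseteq M$ and
every $\varepsilon>0$, there are $\eta_1,\ldots,\eta_m\in L^2(\langle M,N\rangle)$ such that
\[
 \Bigl|\ip{x\xi}{\xi y}-\sum_{i=1}^m\ip{x\eta_i}{\eta_iy}\Bigr|<\varepsilon
 \qquad\text{for all }x,y\in F.
\]
\end{thm}

We will need to average such coefficients and to pull them back along positive maps. The
following class of forms is stable under both operations.

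\begin{df}
A \emph{coupling} on a von Neumann algebra $A$ is a sesquilinear form $s\colon A\times A\to\C$
such that $s(y,x)=\overline{s(x,y)}$ for all $x,y\in A$, such that $s(x,y)\ge0$ for all
$x,y\in A_+$, and such that $s(\,\cdot\,,1)$ is a normal state. This state is the
\emph{marginal} of $s$.
\end{df}

Every normal state $\psi$ is the marginal of the coupling
\[
 s_\psi(x,y)=\ip{x\psi^{1/2}}{\psi^{1/2}y}.
\]
If $s$ is any coupling with marginal $\psi$ and $y\ge0$, then
$0\le s(\,\cdot\,,y)\le\|y\|\psi$. Splitting a general $y$ into four positive parts and using
Cauchy--Schwarz, we get
\begin{equation}\label{eq:equi}
 |s(x,y)|=|s(y,x)|\le4\|y\|\,\psi(x^*x)^{1/2}
 \qquad\text{for all }x,y\in A.
\end{equation}

The coupling $s_\psi$ is the largest one with its marginal. This is Woronowicz's maximality
principle for selfpolar forms \cite{Woronowicz}, and Appendix~\ref{sec:appendix} contains a
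proof of the version we use.

\begin{lma}\label{lem:woronowicz}
If $s$ is a coupling on $A$ with marginal $\psi$, then $s(x,x)\le s_\psi(x,x)$ for all
$x\in A$.
\end{lma}

\section{Amenability weights and their square roots}\label{sec:weights}

The goal of this section is to build the coefficient matrices of our Gaussian forms. We first
find normal states on the basic construction which take the place of F\o lner weights. We then
transport them to matrix algebras over $M^\omega$ and estimate the traces of their square
roots. The properties we aim for are the following.

\begin{df}\label{def:admissible}
Let $M$ have separable predual, let $\varphi$ be a faithful normal state on $M$, and set
$\Omega=\varphi^{1/2}$. A sequence of positive vectors $Z_j\in\Mat_{n_j}(L^2(M^\omega))$ is
\emph{$\varphi$-admissible} if, as $j\to\infty$,
\begin{enumerate}[(a)]
\item $\ip{xZ_j}{Z_jy}\to\ip{x\Omega}{\Omega y}$ for all $x,y\in M$;
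\item $\|\Delta_{\varphi^\omega}^{it}Z_j-Z_j\|\to0$ for all $t\in\R$;
\item $\|\Tr(Z_j)\|\to0$.
\end{enumerate}
\end{df}

\begin{notn}\label{not:setting}
Throughout this section, $N\subseteq M$ and $\varphi_0$ are as in Theorem~\ref{thmB}, and
$\varphi$ is an arbitrary faithful normal state on $M$. Set $\Omega_0=\varphi_0^{1/2}$,
$\Omega=\varphi^{1/2}$, and
\[
 U_t=[D\varphi:D\varphi_0]_t\,\Delta_{\varphi_0^\omega}^{it}
 \qquad\text{for }t\in\R.
\]
This is a strongly continuous unitary group on $L^2(M^\omega)$. It leaves $L^2(M)$ invariant
and satisfies
\begin{equation}\label{eq:U}
 U_t(x\xi y)=\sigma_t^{\varphi^\omega}(x)\,(U_t\xi)\,\sigma_t^{\varphi_0^\omega}(y)
\end{equation}
for all $x,y\in M^\omega$ and $\xi\in L^2(M^\omega)$. By Takesaki's theorem,
$\sigma_t^{\varphi_0}(N)=N$. Conjugation by $U_t|_{L^2(M)}$ therefore defines an automorphism
$\beta_t$ of $\langle M,N\rangle$, which extends $\sigma_t^\varphi$.
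\end{notn}

A reader interested only in tracial algebras may take every state called $\varphi$, $\varphi_0$
or $\chi$ below to be the trace. All modular groups are then trivial.

\subsection{Weights on the basic construction}

Let $(s_j)_j$ be couplings on von Neumann algebras containing $M$, with marginals $\psi_j$. We
say that $(s_j)_j$ \emph{approximates} $\varphi$ if
\[
 \|\psi_j|_M-\varphi\|\to0
 \quad\text{and}\quad
 s_j(x,y)\to s_\varphi(x,y)\ \text{ for all }x,y\in M.
\]
Fix a countable subset $S$ of the unit ball of $M$ which is dense for the norm
$x\mapsto\|x\Omega\|$. Given the first condition, \eqref{eq:equi} shows that it suffices to
check the second for $x,y\in S$.

\begin{lma}\label{lem:sqrt}
If $(s_j)_j$ approximates $\varphi$, then its marginals $\psi_j$ satisfy
\[
 \ip{x\psi_j^{1/2}}{\psi_j^{1/2}y}\to\ip{x\Omega}{\Omega y}
 \qquad\text{for all }x,y\in M.
\]
\end{lma}
\begin{proof}
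The restriction of $s_{\psi_j}$ to $M$ is a coupling with marginal $\psi_j|_M$. Two
applications of Lemma~\ref{lem:woronowicz} therefore give
\[
 s_j(x,x)\le s_{\psi_j}(x,x)\le s_{\psi_j|_M}(x,x)
\]
for $x\in M$. The left side tends to $s_\varphi(x,x)$ by assumption, and the right side does so
by \eqref{eq:PS}. Polarization finishes the proof.
\end{proof}

\begin{prop}\label{prop:weights}
There are couplings $(s_j)_j$ on $\langle M,N\rangle$ which approximate $\varphi$ and whose
marginals satisfy $\|\psi_j\circ\beta_t-\psi_j\|\le2|t|/j$ for all $t\in\R$ and $j\in\N$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:weak}, the form $s_\varphi$ is a pointwise limit on $M\times M$ of forms
$r(x,y)=\sum_i\ip{x\eta_i}{\eta_iy}$ with $\eta_i\in L^2(\langle M,N\rangle)$. Each such form is
defined on all of $\langle M,N\rangle$, is normal in each variable, and is nonnegative on pairs
of positive elements. Replace $r$ by
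\[
 (x,y)\mapsto\frac{r(x,y)+\overline{r(y,x)}}{2r(1,1)}.
\]
We obtain a net of couplings on $\langle M,N\rangle$ converging to $s_\varphi$ pointwise on
$M\times M$. In particular, the restrictions to $M$ of their marginals converge weakly to
$\varphi$ in $M_*$.

Couplings form a convex set. By the Hahn--Banach theorem, we can pass to convex combinations
for which the convergence in $M_*$ holds in norm. Since $S$ is countable, we can then extract a
sequence $(r_k)_k$ which approximates $\varphi$.

For $j,k\in\N$ and $x,y\in\langle M,N\rangle$, set
\[
 r_{k,j}(x,y)=\frac1j\int_0^jr_k(\beta_t(x),\beta_t(y))\,dt.
\]
The integrand is bounded and continuous by \eqref{eq:equi}. Thus $r_{k,j}$ is a coupling, whose
marginal is the corresponding norm convergent average of normal states. Composition with
$\beta_t$ moves this marginal by at most $2|t|/j$.

Both $\varphi$ and $s_\varphi$ are invariant under $\sigma^\varphi$. By dominated convergence,
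$(r_{k,j})_k$ therefore approximates $\varphi$ for each fixed $j$. Choose $k(j)$ so that the
marginal of $s_j=r_{k(j),j}$ is within $1/j$ of $\varphi$ on $M$, and so that $s_j$ is within
$1/j$ of $s_\varphi$ on pairs from the first $j$ elements of $S$. Then $(s_j)_j$ approximates
$\varphi$.
\end{proof}

\subsection{Coefficient matrices with small trace}

Let $(f_{kl})_{k,l=1}^n$ be matrix units in $N'\cap(M^\omega)_{\varphi_0^\omega}$ with
$\sum_kf_{kk}=1$. Set $B=M^\omega\otimes\Mat_n$. The formula
\[
 \pi(y\otimes e_{kl})\xi=y\,\xi\,f_{lk}
\]
defines a normal unital representation of $B$ on $L^2(M^\omega)$. It commutes with the right
action of $N$, because the $f_{kl}$ commute with $N$. Compressing $\pi$ to $L^2(M)$ therefore
gives a normal unital completely positive map
\[
 \Theta\colon B\to\langle M,N\rangle
 \quad\text{with}\quad\Theta(x)=x\ \text{ for all }x\in M.
\]
The $f_{kl}$ are fixed by $\sigma^{\varphi_0^\omega}$, so \eqref{eq:U} yields
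\begin{equation}\label{eq:intertwine}
 \Theta\circ(\sigma_t^{\varphi^\omega}\otimes\id)=\beta_t\circ\Theta
 \qquad\text{for all }t\in\R.
\end{equation}

The next estimate is the only place where the size of the matrix algebra matters.

\begin{lma}\label{lem:trace}
Let $a_1,\ldots,a_m\in M$, and define a functional on $\langle M,N\rangle$ by
$\psi(T)=\sum_{i=1}^m\ip{Ta_i\Omega_0}{a_i\Omega_0}$. Then $Z=(\psi\circ\Theta)^{1/2}$ satisfies
\[
 \|\Tr(Z)\|\le\frac1{\sqrt n}\sum_{i=1}^m\|a_i\|.
\]
\end{lma}
\begin{proof}
Consider the projection $P=\frac1n\sum_{k,l}f_{kl}\otimes e_{kl}$ in $B$, and the normal state
$\nu(b)=\ip{\pi(b)\Omega_0}{\Omega_0}$. Since the $f_{kl}$ commute with $\Omega_0$, we have
\[
 \pi(P)\Omega_0=\frac1n\sum_{k,l}f_{kl}f_{lk}\Omega_0=\Omega_0.
\]
Hence $\nu(P)=1$, that is, $P\nu^{1/2}=\nu^{1/2}$.

For $b\in B$ we have $\psi(\Theta(b))=\sum_i\nu(a_i^*ba_i)$, and thus
$\|bZ\|^2=\sum_i\|ba_i\nu^{1/2}\|^2$. The assignment $(ba_i\nu^{1/2})_i\mapsto bZ$ therefore
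extends to a partial isometry $L^2(B)^{\oplus m}\to L^2(B)$ which commutes with the left action
of $B$. Its components are right multiplications by contractions $c_i\in B$. Consequently,
\begin{equation}\label{eq:Zsum}
 Z=\sum_{i=1}^ma_i\nu^{1/2}c_i=\sum_{i=1}^ma_iP\nu^{1/2}c_i.
\end{equation}

For $\xi\in L^2(M^\omega)$, write $\xi\otimes1=\diag(\xi,\ldots,\xi)\in L^2(B)$. Then
\begin{equation}\label{eq:Pnorm}
 \|P(\xi\otimes1)\|^2=\ip{P(\xi\otimes1)}{\xi\otimes1}
 =\frac1n\sum_k\ip{f_{kk}\xi}{\xi}=\frac1n\|\xi\|^2.
\end{equation}
Since $\ip{\Tr(Z)}{\xi}=\ip{Z}{\xi\otimes1}$, we conclude that
\[
 |\ip{\Tr(Z)}{\xi}|
 \stackrel{\eqref{eq:Zsum}}{\le}\sum_{i=1}^m|\ip{\nu^{1/2}c_i}{P(a_i^*\xi\otimes1)}|
 \stackrel{\eqref{eq:Pnorm}}{\le}\frac{\|\xi\|}{\sqrt n}\sum_{i=1}^m\|a_i\|.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:admissible}
In the setting of Notation~\ref{not:setting}, suppose that
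$N'\cap(M^\omega)_{\varphi_0^\omega}$ contains a unital copy of $\Mat_n$ for every $n$. Then
there is a $\varphi$-admissible sequence.
\end{thm}
\begin{proof}
Let $s_j$ and $\psi_j$ be given by Proposition~\ref{prop:weights}, and fix $j$. The normal state
$\psi_j$ is a countable sum of vector functionals from $L^2(M)$, and $M\Omega_0$ is dense in
$L^2(M)$. Hence there are $a_1,\ldots,a_m\in M$ such that the functional
$\psi_j'=\sum_i\ip{\,\cdot\,a_i\Omega_0}{a_i\Omega_0}$ satisfies $\|\psi_j'-\psi_j\|<1/j$.

Now choose $n_j$ with $\sum_i\|a_i\|<\sqrt{n_j}/j$. Let
$\Theta_j\colon M^\omega\otimes\Mat_{n_j}\to\langle M,N\rangle$ be the map associated with
matrix units of size $n_j$, and set
\[
 Z_j=(\psi_j'\circ\Theta_j)^{1/2}
 \quad\text{and}\quad
 \rho_j=\psi_j\circ\Theta_j.
\]
Lemma~\ref{lem:trace} gives $\|\Tr(Z_j)\|<1/j$, which is condition (c) of
Definition~\ref{def:admissible}.

By \eqref{eq:PS}, we have $\|Z_j-\rho_j^{1/2}\|^2<1/j$. It is therefore enough to check (a) and
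(b) for the vectors $\rho_j^{1/2}$. The form $(x,y)\mapsto s_j(\Theta_j(x),\Theta_j(y))$ is a
coupling on $M^\omega\otimes\Mat_{n_j}$ with marginal $\rho_j$, and it agrees with $s_j$ on
$M\times M$. These couplings thus approximate $\varphi$, and Lemma~\ref{lem:sqrt} gives (a).
Finally, \eqref{eq:PS} and \eqref{eq:intertwine} give
\[
 \|\Delta_{\varphi^\omega}^{it}\rho_j^{1/2}-\rho_j^{1/2}\|^2
 \le\|\rho_j\circ(\sigma_{-t}^{\varphi^\omega}\otimes\id)-\rho_j\|
 \le\|\psi_j\circ\beta_{-t}-\psi_j\|\le\frac{2|t|}{j},
\]
which proves (b).
\end{proof}

\section{Gaussian forms and the McDuff property}\label{sec:gaussian}

Here we show that admissible sequences force the McDuff property; see
Theorem~\ref{thm:criterion}. The subalgebra $N$ plays no further role. Sampling a Gaussian form
gives an almost central element whose left and right supports are almost orthogonal. We round
it to a partial isometry in a prescribed corner, and then fill up the unit with such partial
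isometries.

\subsection{Gaussian forms with positive coefficients}

Let $A$ be a von Neumann algebra. For $\zeta\in L^2(A)$, set
\[
 \kappa(\zeta)=\inf\bigl\{\|(1-e)\zeta\|^2+\|\zeta e\|^2\colon e\in A
 \text{ is a projection}\bigr\}.
\]
This is a continuous function, homogeneous of degree two, which measures the overlap of the
left and right supports of $\zeta$.

\begin{lma}\label{lem:block}
If $Y=\begin{psmallmatrix}\zeta_1&\zeta\\ \zeta^*&\zeta_2\end{psmallmatrix}\in\Mat_2(L^2(A))$ is
positive, then
\[
 \kappa(\zeta)\le\ip{\zeta_1}{\zeta_2}^{1/2}\bigl(\|\zeta_1\|+\|\zeta_2\|\bigr).
\]
\end{lma}
\begin{proof}
For $\lambda>0$ and $X=\diag(\lambda,-\lambda^{-1})$, selfduality of the positive cone gives
\[
 0\le\ip{XYX}{Y}=\lambda^2\|\zeta_1\|^2+\lambda^{-2}\|\zeta_2\|^2-2\|\zeta\|^2.
\]
Taking the infimum over $\lambda$, we obtain
\begin{equation}\label{eq:offdiag}
 \|\zeta\|^2\le\|\zeta_1\|\,\|\zeta_2\|.
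\end{equation}

Write $\zeta_1-\zeta_2=\gamma_1-\gamma_2$, where $\gamma_1$ and $\gamma_2$ are positive with
orthogonal supports, and let $e$ be the support of $\gamma_1$. The vector
$\gamma=\zeta_1-\gamma_1=\zeta_2-\gamma_2$ satisfies
\[
 \|\gamma\|^2=\ip{\zeta_1}{\zeta_2}-\ip{\zeta_1}{\gamma_2}-\ip{\gamma_1}{\zeta_2}
 \le\ip{\zeta_1}{\zeta_2}.
\]
Moreover, $(1-e)\zeta_1(1-e)=(1-e)\gamma(1-e)$ and $e\zeta_2e=e\gamma e$. Apply
\eqref{eq:offdiag} to the compressions of $Y$ by $\diag(1-e,1)$ and by $\diag(1,e)$. This gives
$\|(1-e)\zeta\|^2\le\|\gamma\|\|\zeta_2\|$ and $\|\zeta e\|^2\le\|\zeta_1\|\|\gamma\|$, and the
lemma follows by addition.
\end{proof}

Let $g_1,\ldots,g_n,h_1,\ldots,h_n$ be independent standard complex Gaussian variables. Each is
rotation invariant, with second absolute moment $1$ and fourth absolute moment $2$. It follows
that both families
\begin{equation}\label{eq:orthonormal}
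 \{\overline{g_k}h_l\}_{k,l}
 \quad\text{and}\quad
 \{1\}\cup\{\overline{g_k}g_l-\delta_{kl}\}_{k,l}
\end{equation}
are orthonormal. For $Z\in\Mat_n(L^2(A))$, set $Z(g,h)=\sum_{k,l}\overline{g_k}Z_{kl}h_l$.

\begin{prop}\label{prop:gaussian}
Let $Z\in\Mat_n(L^2(A))$ be positive.
\begin{enumerate}[(a)]
\item For every bounded linear operator $L$ on $L^2(A)$, we have
$\E\|L(Z(g,h))\|^2=\|LZ\|^2$.
\item We have
$\E\,\kappa(Z(g,h))\le2\|\Tr(Z)\|\bigl(\|Z\|^2+\|\Tr(Z)\|^2\bigr)^{1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from orthonormality of the first family in \eqref{eq:orthonormal}.

For (b), set $\zeta=Z(g,h)$, $\zeta_1=Z(g,g)$ and $\zeta_2=Z(h,h)$. If $X$ is the $n\times2$
matrix with columns $g$ and $h$, then $X^*ZX$ is a positive matrix as in
Lemma~\ref{lem:block}. The random vectors $\zeta_1$ and $\zeta_2$ are independent with mean
$\Tr(Z)$, so
\[
 \E\ip{\zeta_1}{\zeta_2}=\|\Tr(Z)\|^2.
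\]
Expanding $\zeta_1$ in the second family in \eqref{eq:orthonormal} gives
\[
 \E\|\zeta_1\|^2=\E\|\zeta_2\|^2=\|Z\|^2+\|\Tr(Z)\|^2.
\]
Now take expectations in Lemma~\ref{lem:block} and apply Cauchy--Schwarz.
\end{proof}

\subsection{Partial isometries in a corner}

\begin{notn}\label{not:corner}
In this subsection, $M$ has separable predual, and $\varphi$ is a faithful normal state for
which a $\varphi$-admissible sequence exists. Set $\Omega=\varphi^{1/2}$, and let
$p\in M_\varphi$ be a nonzero projection. Let $\Sigma=(\eta_1,\ldots,\eta_m)$ be a family of
selfadjoint $\varphi$-bounded vectors in $pL^2(M)p$, with $\eta_1=p\Omega$. We can write
$\eta_i=a_i\Omega=\Omega a_i^*$, and uniqueness gives $a_i\in pMp$. Set $C=\max_i\|a_i\|$ and
\[
 \Sn x=\Bigl(\sum_{i=1}^m\|[x,\eta_i]\|^2\Bigr)^{1/2}.
\]
This seminorm satisfies $\Sn{x^*}=\Sn x$ and $\Sn{xy}\le\|x\|\Sn y+\Sn x\|y\|$. Our choice of
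$\eta_1$ gives
\begin{equation}\label{eq:leftright}
 \bigl|\,\|x\Omega\|-\|x^*\Omega\|\,\bigr|\le\|x\Omega-\Omega x\|\le\Sn x
 \qquad\text{for all }x\in pMp.
\end{equation}
\end{notn}

\begin{prop}\label{prop:sample}
For every $\delta>0$, there are $x\in pMp$ and a selfadjoint $e\in M$ such that
\[
 \|x\Omega\|=1,\qquad\Sn x<\delta,\qquad\|x\Omega e\|<\delta,
 \qquad\text{and}\qquad\|x^*\Omega(1-e)\|<\delta.
\]
\end{prop}
\begin{proof}
Let $0<\varepsilon<1$. Write $\Delta=\Delta_{\varphi^\omega}$, and let $F$ be the spectral
projection of $\log\Delta$ for $[-\varepsilon,\varepsilon]$. Let $(Z_j)_j$ be
$\varphi$-admissible. Expanding the squares and using condition (a) of
Definition~\ref{def:admissible}, we get $\|Z_j\|\to1$,
\[
 \|pZ_jp\|^2\to\varphi(p),
 \quad\text{and}\quad
 \|a_iZ_j-Z_ja_i^*\|\to\|a_i\Omega-\Omega a_i^*\|=0.
\]
By condition (b) and L\'evy's continuity theorem, the spectral measures of $\log\Delta$ at the
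vectors $Z_j$ converge weakly to the point mass at zero. Thus $\|(1-F)Z_j\|\to0$.

Compression by $p$ is contractive and preserves positivity. It commutes with $F$, with $\Tr$,
and with the maps $\xi\mapsto a_i\xi-\xi a_i^*$. Apply Proposition~\ref{prop:gaussian} to
$pZ_jp$, and use condition (c). The random vectors $\zeta_j=(pZ_jp)(g,h)$ then satisfy
$\E\|\zeta_j\|^2\to\varphi(p)>0$ and
\[
 \E\Bigl(\sum_{i=1}^m\|a_i\zeta_j-\zeta_ja_i^*\|^2+\|(1-F)\zeta_j\|^2+\kappa(\zeta_j)\Bigr)\to0.
\]
For large $j$, there is therefore a sample for which the bracket is strictly smaller than
$\varepsilon^2\|\zeta_j\|^2$. Normalizing it, we obtain a unit vector
$\zeta\in pL^2(M^\omega)p$ and a projection $f\in M^\omega$ such that
\begin{equation}\label{eq:sample}
 \|a_i\zeta-\zeta a_i^*\|,\quad\|\zeta-F\zeta\|,\quad\|(1-f)\zeta\|,\quad\|\zeta f\|
\end{equation}
are all smaller than $\varepsilon$.

The vector $F\zeta$ lies in the domain of $\Delta^{1/2}$, and
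$\|\Delta^{1/2}F\zeta-F\zeta\|\le\exp(\varepsilon/2)-1\le\varepsilon$. Since $M^\omega\Omega$ is
a core for $\Delta^{1/2}$, there is $y\in M^\omega$ with
\[
 \|y\Omega-\zeta\|<\varepsilon
 \quad\text{and}\quad
 \|\Omega y-\zeta\|<2\varepsilon.
\]
As $p$ commutes with $\Omega$, we may replace $y$ by $pyp$. We have
$[y,\eta_i]=(y\Omega)a_i^*-a_i(\Omega y)$ and $\|y^*\Omega(1-f)\|=\|(1-f)\Omega y\|$. The bounds
for \eqref{eq:sample} thus give $\|y\Omega\|>1-\varepsilon$ and
\[
 \|[y,\eta_i]\|<(3C+1)\varepsilon,\qquad
 \|y\Omega f\|<2\varepsilon,\qquad
 \|y^*\Omega(1-f)\|<3\varepsilon.
\]

Represent $y$ by a sequence $(y_k)_k$ in $pMp$, and $f$ by a selfadjoint sequence $(f_k)_k$. By
\eqref{eq:lift}, the same strict inequalities hold for $y_k$ and $f_k$ at some index $k$. If
$\varepsilon$ is small enough, then $x=y_k/\|y_k\Omega\|$ and $e=f_k$ have the required
properties.
\end{proof}

We have no control on the operator norm of $x$, and we recover it by spectral cuts. For
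$x\in M$ with polar decomposition $x=u|x|$ and for $t>0$, set
\[
 u_t(x)=u\,1_{(\sqrt t,\infty)}(|x|).
\]
This is a partial isometry with $u_t(x)^*=u_t(x^*)$. The following estimate goes back to
\cite{Connes,CS}, and is proved in Appendix~\ref{sec:appendix}.

\begin{lma}\label{lem:rounding}
Set $K=2C\sqrt m$. For all $x\in M$ and $\xi\in L^2(M)$, we have
\[
 \int_0^\infty\|u_t(x)\xi\|^2\,dt=\|x\xi\|^2
 \quad\text{and}\quad
 \int_0^\infty\Sn{u_t(x)}^2\,dt\le K\Sn x\bigl(\|x\Omega\|+\|x^*\Omega\|\bigr).
\]
\end{lma}

\begin{prop}\label{prop:local}
For every $\varepsilon>0$, there is a nonzero partial isometry $w\in pMp$ such that
\[
 w^2=0\quad\text{and}\quad\Sn w^2<\varepsilon\,\varphi(w^*w).
\]
\end{prop}
\begin{proof}
Choose $0<\theta\le1/14$ with $18K\theta<\varepsilon$, and then $0<\delta\le1$ with
$3K\delta+2\delta^2<\theta^2$. Let $x$ and $e$ be given by Proposition~\ref{prop:sample}. Then
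$\|x^*\Omega\|\le2$ by \eqref{eq:leftright}. Writing $u_t=u_t(x)$, we get from
Lemma~\ref{lem:rounding} that
\[
 \int_0^\infty\bigl(\Sn{u_t}^2+\|u_t\Omega e\|^2+\|u_t^*\Omega(1-e)\|^2\bigr)\,dt
 <\theta^2=\theta^2\int_0^\infty\|u_t\Omega\|^2\,dt.
\]
Hence there is $t$ such that $u=u_t\in pMp$ and $c=\|u\Omega\|$ satisfy
\begin{equation}\label{eq:u}
 \Sn u<\theta c,\qquad\|u\Omega e\|<\theta c,\qquad\|u^*\Omega(1-e)\|<\theta c.
\end{equation}
In particular, $c>0$. By \eqref{eq:leftright}, the number $c'=\|u^*\Omega\|$ satisfies
$c'\ge(1-\theta)c\ge c/2$.

Set $r=u^*u$, $l=uu^*$, and $v=(1-r)u\in pMp$. Then $v^2=0$ and $\Sn v\le3\Sn u<3\theta c$. We
check that $v$ is not small. By \eqref{eq:u},
\[
 |\ip{r\Omega}{l\Omega}|
 \le|\ip{r\Omega e}{l\Omega}|+|\ip{r\Omega}{l\Omega(1-e)}|
 \le\theta cc'+\theta c^2\le3\theta cc'.
\]
Since $\ip{v^*\Omega}{u^*\Omega}=(c')^2-\ip{r\Omega}{l\Omega}$, Cauchy--Schwarz gives
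\[
 \|v^*\Omega\|\ge c'-3\theta c\ge(1-4\theta)c.
\]
By \eqref{eq:leftright}, it follows that $\|v\Omega\|\ge(1-7\theta)c\ge c/2$. Therefore
$\Sn v\le6\theta\|v\Omega\|$ and $\|v^*\Omega\|\le2\|v\Omega\|$.

A second application of Lemma~\ref{lem:rounding} now gives
\[
 \int_0^\infty\Sn{u_t(v)}^2\,dt\le18K\theta\|v\Omega\|^2
 <\varepsilon\int_0^\infty\|u_t(v)\Omega\|^2\,dt.
\]
Thus some $w=u_t(v)\in pMp$ satisfies $\Sn w^2<\varepsilon\varphi(w^*w)$, and in particular is
nonzero. The left and right supports of $v$ are orthogonal, so $w^2=0$.
\end{proof}

\subsection{From corners to the unit}

\begin{thm}\label{thm:criterion}
Let $M$ be a von Neumann algebra with separable predual. Suppose that there is a
$\varphi$-admissible sequence for every faithful normal state $\varphi$ on $M$. Then $M$ is
McDuff.
\end{thm}
\begin{proof}
Fix a faithful normal state $\chi$, selfadjoint $\chi$-bounded vectors $\xi_1,\ldots,\xi_d$, and
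$\varepsilon>0$.

\medskip
\textbf{Claim:} \emph{There is a partial isometry $v\in M$ with $v^2=0$, $v^*v+vv^*=1$, and
$\sum_i\|[v,\xi_i]\|^2\le\varepsilon$.}

For a partial isometry $v$ with $v^2=0$, consider the projection $q_v=v^*v+vv^*$, and set
\[
 D(v)=\sum_{i=1}^d\bigl(4\|[q_v,\xi_i]\|^2+\|[v,q_v\xi_iq_v]\|^2\bigr).
\]
Let $\mathcal V$ be the set of those $v$ with $D(v)\le\varepsilon\chi(q_v)$. It contains $0$.
Order it by declaring $v\le v'$ when $v'-v\in(1-q_v)M(1-q_v)$. In this case $q_v\le q_{v'}$, and
$v'-v$ is a contraction supported under $q_{v'}-q_v$ on both sides. Every chain therefore
converges in the strong-* topology. Its limit belongs to $\mathcal V$ and is an upper bound. By
Zorn's lemma, $\mathcal V$ has a maximal element $v$. Set $q=q_v$ and $p=1-q$. The claim follows
once we show that $p=0$.

Suppose that $p\ne0$, and define $\varphi(x)=\chi(pxp)+\chi(qxq)$. This is a faithful normal
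state with $p\in M_\varphi$, and it agrees with $\chi$ on $pMp$. The selfadjoint vectors
$p\xi_ip$ are $\varphi$-bounded, since for a suitable constant $C_0$ we have
\[
 \|xp\xi_ip\|^2\le\|xp\xi_i\|^2\le C_0\,\chi(px^*xp)\le C_0\,\varphi(x^*x).
\]
Apply Proposition~\ref{prop:local} to $\Sigma=(p\varphi^{1/2},p\xi_1p,\ldots,p\xi_dp)$. We obtain
a nonzero partial isometry $w\in pMp$ with $w^2=0$ and $65\Sn w^2\le\varepsilon\chi(q')$, where
$q'=q_w$.

The sum $v+w$ is a partial isometry with square zero, and $q_{v+w}=q+q'$. Let $\xi$ be one of
the $\xi_i$, and set $b=\|q\xi q'\|^2+\|q'\xi q\|^2$. Decomposing $\xi$ into blocks with respect
to $q$, $q'$ and $p-q'$, we find
\begin{align*}
 \|[q+q',\xi]\|^2&=\|[q,\xi]\|^2-b+\|[q',p\xi p]\|^2,\\
 \|[v+w,(q+q')\xi(q+q')]\|^2&\le\|[v,q\xi q]\|^2+\|[w,q'\xi q']\|^2+4b.
\end{align*}
The terms involving $b$ cancel in $D(v+w)$. Moreover, $[w,q'\xi q']=q'[w,p\xi p]q'$ and
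$\Sn{q'}\le4\Sn w$. Therefore
\[
 D(v+w)\le D(v)+4\Sn{q'}^2+\Sn w^2\le D(v)+65\Sn w^2\le\varepsilon\chi(q+q').
\]
This contradicts the maximality of $v$, and proves the claim.

\medskip
The space $L^2(M)$ is separable and is the closed span of the $\chi$-bounded vectors. The claim
thus provides partial isometries $v_k$ with $v_k^2=0$ and $v_k^*v_k+v_kv_k^*=1$, such that
$\|[v_k,\xi]\|\to0$ for every $\xi\in L^2(M)$. For every normal state $\psi$, we get
\[
 \|v_k\psi-\psi v_k\|\le2\|[v_k,\psi^{1/2}]\|\to0.
\]
Hence $(v_k)_k$ generates a unital copy of $\Mat_2$ in $M_\omega$, and $M$ is McDuff by
Theorem~\ref{thm:mcduff}.
\end{proof}

\section{Absorption and applications}\label{sec:main}

It remains to combine Theorems~\ref{thm:admissible} and~\ref{thm:criterion}. We prove the
characterization first, then the permanence result, and finally the two corollaries.

\subsection{Co-amenable inclusions}

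\begin{proof}[Proof of Theorem~\ref{thmB}]
The state $\varphi_0^\omega$ is a faithful normal trace on
$Q=N'\cap(M^\omega)_{\varphi_0^\omega}$. Hence $Q$ is of type $\mathrm{II}_1$ if and only if it
contains a unital copy of $\Mat_n$ for every $n$. If $M$ is McDuff, such copies exist by
Theorem~\ref{thm:mcduff}, because $M_\omega\subseteq Q$. Conversely, if they exist, then
Theorem~\ref{thm:admissible} gives a $\varphi$-admissible sequence for every faithful normal
state $\varphi$. By Theorem~\ref{thm:criterion}, $M$ is McDuff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $E\colon M\to N$ be a faithful normal conditional expectation, and choose a faithful normal
state $\varphi_0$ with $\varphi_0=\varphi_0\circ E$. For $x\in N$, bimodularity of $E$ shows that
$x\varphi_0-\varphi_0x$ has the same norm in $M_*$ as in $N_*$. Therefore
\[
 N_\omega\subseteq N'\cap(M^\omega)_{\varphi_0^\omega}.
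\]
Since $N$ is McDuff, $N_\omega$ contains a unital copy of every $\Mat_n$. The algebra on the
right is thus of type $\mathrm{II}_1$, and Theorem~\ref{thmB} applies.
\end{proof}

\begin{rem}
Theorem~\ref{thm:admissible} with $N=M$ gives the converse of Theorem~\ref{thm:criterion}. The
existence of admissible sequences therefore characterizes the McDuff property.
\end{rem}

\subsection{Crossed products and group algebras}

\begin{proof}[Proof of Corollary~\ref{corC}]
The inclusion of $N=A\rtimes H$ in $M=A\rtimes G$ has a canonical faithful normal conditional
expectation. It is also co-amenable, by the following standard argument; compare \cite{MP}.
Write $\lambda_g\in M$ for the canonical unitaries. For $T\in N'$, the operator
$\lambda_gT\lambda_g^*$ commutes with $A$ and depends only on $gH$. Its weak-* average with
respect to an invariant mean on $G/H$ commutes with $A$ and with every $\lambda_g$. This defines
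a unital completely positive map $N'\to M'$ which fixes $M'$, hence a conditional expectation.
Now apply Theorem~\ref{thmA}. The last assertion is the case $A=\C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
By \cite[Proposition 3.2]{OP}, weak compactness of the action implies that $L(G)$ is co-amenable
in $L^\infty(X)\rtimes G$. The crossed product is tracial, so the inclusion is with expectation,
and Theorem~\ref{thmA} applies.
\end{proof}

\appendix
\section{Two classical estimates}\label{sec:appendix}

Lemmas~\ref{lem:woronowicz} and~\ref{lem:rounding} are variants of results in
\cite{Woronowicz} and \cite{Connes,CS}, respectively. We prove them in the precise form used
above.

\begin{proof}[Proof of Lemma~\ref{lem:woronowicz}]
Let $e$ be the support of $\psi$. For $y\ge0$, the positive functional $s(\,\cdot\,,y)$ is
dominated by $\|y\|\psi$. By linearity and symmetry, it follows that $s(x,y)=s(exe,eye)$ for all
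$x,y\in A$. The same holds for $s_\psi$, and $eL^2(A)e$ is the standard form of $eAe$. We may
therefore assume that $\psi$ is faithful.

In this case $s_\psi(x,y)=\ip{x\psi^{1/2}}{\Delta_\psi^{1/2}y\psi^{1/2}}$ is an inner product on
$A$. Its norm $|\cdot|_\psi$ is dominated by the operator norm. By the Radon--Nikodym theorem in
the commutant, every positive functional dominated by a multiple of $\psi$ equals
$s_\psi(\,\cdot\,,z)$ for a unique $z\in A_+$. Hence there is a unital positive linear map
$T\colon A\to A$ with $s(x,y)=s_\psi(x,Ty)$.

The map $T$ is contractive for the operator norm. It is symmetric for $s_\psi$, because $s$ is
hermitian. Thus
\[
 |T^kx|_\psi^2\le|T^{k-1}x|_\psi\,|T^{k+1}x|_\psi
 \qquad\text{for all }k\ge1.
\]
If $x\ne0$ and $|Tx|_\psi=\lambda|x|_\psi$ with $\lambda>1$, then induction gives
$|T^kx|_\psi\ge\lambda^k|x|_\psi$. This is impossible, since $|T^kx|_\psi\le\|x\|$. Hence
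$|Tx|_\psi\le|x|_\psi$, and $s(x,x)\le s_\psi(x,x)$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
The first identity follows from $\int_0^\infty1_{(\sqrt t,\infty)}(|x|)\,dt=|x|^2$.

For the inequality, define $f_t\colon\R\to\R$ by $f_t(\lambda)=\operatorname{sgn}(\lambda)$ when
$\lambda^2>t$, and $f_t(\lambda)=0$ otherwise. For all $\lambda,\mu\in\R$, we have
\begin{equation}\label{eq:scalar}
 \int_0^\infty|f_t(\lambda)-f_t(\mu)|^2\,dt\le|\lambda-\mu|\,(|\lambda|+|\mu|).
\end{equation}
Indeed, if $\lambda\mu\ge0$, then both sides equal $|\lambda^2-\mu^2|$. If $\lambda\mu<0$ and
$|\lambda|\le|\mu|$, then the left side is $3\lambda^2+\mu^2$ and the right side is
$(|\lambda|+|\mu|)^2$.

Set $X=\begin{psmallmatrix}0&x\\x^*&0\end{psmallmatrix}$, so that
$f_t(X)=\begin{psmallmatrix}0&u_t(x)\\u_t(x)^*&0\end{psmallmatrix}$. Left and right
multiplication by $X$ are commuting selfadjoint operators on $\Mat_2(L^2(M))$. Let $\nu$ be the
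sum over $i$ of their joint spectral measures at the vectors $\diag(\eta_i,\eta_i)$. Then
\[
 \int|f_t(\lambda)-f_t(\mu)|^2\,d\nu=2\Sn{u_t(x)}^2
 \quad\text{and}\quad
 \int|\lambda-\mu|^2\,d\nu=2\Sn x^2.
\]
Since the $\eta_i$ are selfadjoint and $\varphi$-bounded, we also have
\[
 \int\lambda^2\,d\nu=\int\mu^2\,d\nu
 =\sum_{i=1}^m\bigl(\|x\eta_i\|^2+\|x^*\eta_i\|^2\bigr)
 \le mC^2\bigl(\|x\Omega\|+\|x^*\Omega\|\bigr)^2.
\]
Integrating \eqref{eq:scalar} with respect to $\nu$ and using Cauchy--Schwarz, we obtain
\[
 2\int_0^\infty\Sn{u_t(x)}^2\,dt
 \le\sqrt2\,\Sn x\cdot2C\sqrt m\,\bigl(\|x\Omega\|+\|x^*\Omega\|\bigr),
\]
which implies the assertion.
\end{proof}

\end{document}
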